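\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\def\Zm{{\mathbb Z}}
\def\Rm{{\mathbb R}}
\def\lto{\longrightarrow}
\def\lmto{\longmapsto}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\head}[1]{\par\vspace{.2cm}\noindent\textsc{#1 :} }
\newcommand{\fin}{\hfill$\square$\par}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}
{-1.2\baselineskip}{\baselineskip}{\centering\scshape}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}
{-\baselineskip}{0mm}{\normalfont\normalsize\bfseries}}
\makeatother

\begin{document}

\begin{center}
{\scshape\Large Connecting orbits by finite dimensional minimization}
\vspace{.7cm}\\
Claude. Autonomous unpublished manuscript
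\end{center}

\begin{itshape}
R\'esum\'e: Nous d\'emontrons de fa\c con courte et \'el\'ementaire le
th\'eor\`eme de Bernard sur les orbites de connexion des syst\`emes
lagrangiens p\'eriodiques en temps, y compris le contr\^ole des temps
de passage. On change de classe de cohomologie en retranchant \`a
l'action discr\`ete une fonction lisse de deux points.
\vspace{.4cm}

Abstract: We give a short and elementary proof of Bernard's theorem on
connecting orbits of time periodic Lagrangian systems, including the
control of the visiting times. The cohomology class is changed by
subtracting a smooth function of two points from the discrete action.
\end{itshape}
\vspace{.8cm}

Inside a Birkhoff region of instability of a twist map, orbits can
visit the Aubry-Mather sets in any order \cite{M2}. For positive
definite Lagrangians in higher dimension, Mather \cite{M3} proposed to
replace the regions of instability by the classes of an equivalence
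relation on cohomology. Bernard \cite{B1} modified this relation so as
to make it optimal for twist maps, and proved that the Mather sets of
equivalent classes can be visited in any order. We give a simpler proof
of his theorem, in its most precise form.

In \cite{B1}, the cohomology class is changed by subtracting from the
Lagrangian a non closed one-form $\mu$, and then minimizing. The flow
of the new Lagrangian is not known to be complete, so its minimizers
are a priori only absolutely continuous, and their behavior under
perturbation requires a separate study. We perform the two operations
in the opposite order. We first minimize the unperturbed action from
$x$ to $y$ in time one, and then integrate $\mu$ along the minimizer.
Near the pairs that matter, the result is a smooth function $g(x,y)$,
whose differential is a closed form in the variable $y$ alone.
Subtracting $g$ from one term of the discrete action compensates
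exactly for the change of class. It then suffices to minimize
continuous functions on finite powers of the configuration space.

\subsection{}\label{setting}
Throughout, $M$ is a closed connected Riemannian manifold and
$S=\Rm/\Zm$. The Lagrangian $L:TM\times\Rm\lto\Rm$ is $C^2$ and
$1$-periodic in time. It is superlinear, with positive definite
Hessian, in the fibers, and its Euler-Lagrange flow on $TM\times S$ is
complete. For $z\in TM$, we denote by $\gamma_z:\Rm\lto M$ the extremal
with $\dot\gamma_z(0)=z$, and by $X_z(t)=(\dot\gamma_z(t),t\bmod 1)$
its trajectory.

Differential forms are smooth. We pick closed forms representing a
basis of $H^1(M,\Rm)$, and identify each class $c$ with the
corresponding linear combination of these forms. Set
$$
A_c(\gamma)=\int \big(L(\dot\gamma(t),t)-c(\dot\gamma(t))\big)\,dt .
$$
A curve is \emph{$c$-minimal} on an interval if, on each compact
subinterval, it minimizes $A_c$ among the absolutely continuous curves
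with the same ends. Any other closed form of class $c$, on $M$ or on
$M\times S$, would give the same notion.

\subsection{}\label{sets}
Let $\tilde\mG(c)\subset TM\times S$ be the union of the trajectories
which are $c$-minimal on $\Rm$. Let $\mG(c)$ be its projection to
$M\times S$, and $\mG_t(c)\subset M$ the slice of $\mG(c)$ at time $t$.
The supports of the invariant probability measures on $\tilde\mG(c)$
have a union whose closure is the Mather set $\tilde\mM(c)$. Finally,
$\tilde\mL(c)$ consists of the $\omega$-limit points of trajectories
which are $c$-minimal on a positive half-line, and of the
$\alpha$-limit points of those which are $c$-minimal on a negative
half-line.

\subsection{}\label{spaces}
Two subspaces of $H^1(M,\Rm)$ are attached to the class $c$ in
\cite{B1}. For $B\subset M$, let $V(B)$ be the intersection of the
images of $H_1(\Omega,\Rm)$ in $H_1(M,\Rm)$, over the open
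neighborhoods $\Omega$ of $B$. The first subspace is
$$
R'(c)=\sum_{t\in S}V\big(\mG_t(c)\big)^{\bot}.
$$
For $U$ open in $M\times S$, a \emph{$U$-step form} is a one-form $\mu$
on $M\times\Rm$ which vanishes for $t\leq0$, agrees for $t\geq1$ with a
closed $1$-periodic form, and is closed on the lift of $U$. Its class
is that of its restriction to $M\times\{1\}$. The second subspace
$R(c)$ is made of the classes of $U$-step forms, where $U$ ranges over
the open neighborhoods of $\mG(c)$.

We shall work with a third subspace. Let $\pr:M\times M\lto M$ be the
second projection, and set
\begin{align*}
\Gamma(c)&=\big\{(\gamma(0),\gamma(1)):
  \gamma\text{ is $c$-minimal on }\Rm\big\},\\
Q(c)&=\big\{e\in H^1(M,\Rm):\ \pr^*e=dg\text{ near }\Gamma(c)
  \text{ for some }g\in C^\infty(M\times M)\big\}.
\end{align*}
We prove in section \ref{steps} that
\begin{equation}\label{incl}
R'(c)\subset R(c)\subset Q(c).
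\end{equation}
Two classes are \emph{$Q$-equivalent} if they are the ends of a
continuous path $\sigma:[0,1]\lto H^1(M,\Rm)$ such that, for every
$s_0$, we have $\sigma(s)-\sigma(s_0)\in Q(\sigma(s_0))$ for all $s$
near $s_0$. With $R'$ or $R$ in place of $Q$, one obtains the two
notions of C-equivalence of \cite{B1}. By (\ref{incl}), each of them
implies $Q$-equivalence.

\subsection{}\label{main}
\textsc{Theorem :}
\begin{itshape}
Let $C\subset H^1(M,\Rm)$ be an equivalence class for $R'$, $R$ or $Q$.
There are positive numbers $T(c,c')$ and $\mT_\epsilon(c)$, for
$c,c'\in C$ and $\epsilon>0$, with the following property. Consider
classes $c_i\in C$, numbers $\epsilon_i>0$ and times $t'_i,t''_i$,
indexed by $i\in\Zm$, which satisfy
$$
t''_i-t'_i\geq\mT_{\epsilon_i}(c_i),\qquad
t'_{i+1}-t''_i\geq T(c_i,c_{i+1}).
$$
Then one can find a trajectory $X$ and times $t_i\in\,]t'_i,t''_i[$
with
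$$
\dist\big(X(t_i),\tilde\mL(c_i)\big)\leq
\dist\big(X(t_i),\tilde\mM(c_i)\big)\leq\epsilon_i .
$$
One can require at the same time that $X$ be $\omega$-asymptotic to
$\tilde\mL(c_\infty)$ if $c_i=c_\infty$ for all large $i$, and
$\alpha$-asymptotic to $\tilde\mL(c_{-\infty})$ if $c_{-i}=c_{-\infty}$
for all large $i$.
\end{itshape}
\vspace{.2cm}

This contains the main theorem 0.6 of \cite{B1}, its refinement 2.10,
and the existence of heteroclinic orbits between equivalent classes.
We also recover the statements of \cite{B1} on entropy.

\head{Corollary}
\begin{itshape}
Let $c_0$ and $c_1$ be equivalent. Assume that
$\tilde\mM(c_0)\cap\tilde\mM(c_1)$ or
$\tilde\mL(c_0)\cap\tilde\mL(c_1)$ is empty. Then the topological
entropy of the time one map is positive.
\end{itshape}

\subsection{}
Let us situate the proof among the earlier ones. The strategy of
changing the class by small steps, in directions that the minimizers do
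not see, is due to Mather \cite{M3}, who also uses the discrete action
$h_c$ below. The set $\tilde\mG(c)$, the step forms, and Lemmas
\ref{visit} and \ref{RR} come from \cite{B1}; we prove these two lemmas
again. Cheng and Yan \cite{CY} work, like \cite{B1}, with modified
Lagrangians and the semi-continuity of their minimizers. A different
approach is developed by Bernard in \cite{B2} and extended by Mandorino
\cite{Man}. It rests on semi-concave functions, pseudographs and weak
KAM theory. We borrow from \cite{B2} the idea of going from local to
global by means of a transitive relation between classes. Cohomological
conditions on invariant sets, in the spirit of the definition of
$Q(c)$, also appear there. That theory covers hypotheses on the
Ma\~n\'e set, which are not part of the theorem of \cite{B1} and which
we do not consider.

Our contribution is the use of the function $g(x,y)$. It reduces every
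allowed direction to a change of class at a single integer time. As a
result we need neither weak KAM theory, nor non complete Lagrangians,
nor the convergence theory of their minimizers \cite[1.5--1.7]{B1}. The
only perturbation argument left is Lemma \ref{local}, which concerns a
continuous function on a compact space.

Section \ref{minimal} derives a few standard facts from Tonelli's
theorem. The orbits are constructed in section \ref{connect}. Section
\ref{steps}, which does not depend on section \ref{connect}, proves
(\ref{incl}).

\section{Minimal curves}\label{minimal}

\subsection{}\label{tonelli}
We quote one result of the calculus of variations, see \cite{M1} and
\cite[1.3]{B2}. It applies because $L-c$ satisfies the hypotheses of
\ref{setting} and has the same flow as $L$.

\head{Tonelli's theorem}
\begin{itshape}
Let $J$ be a compact interval of positive length. The action $A_c$
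attains a minimum $F^J_c(x,y)$ on the absolutely continuous curves
$J\lto M$ going from $x$ to $y$. Each minimizer is the restriction of
an extremal $\gamma_z$.
\end{itshape}

\subsection{}\label{compact}
\textsc{Lemma :}
\begin{itshape}
The function $(c,x,y)\lmto F^J_c(x,y)$ is continuous. For each $c$, the
set of $z\in TM$ such that $\gamma_z$ is $c$-minimal on $J$ is compact.
\end{itshape}

\head{Proof}
The ends of a $C^1$ curve can be moved to any nearby points by a
$C^1$-small deformation, so $F^J$ is upper semi-continuous. Let $c$
range in a compact set. Then $F^J$ is bounded above, say by $D|J|$, and
each minimizer has a time at which $L-c\leq D$. Its speed at that time
is bounded by superlinearity (which is uniform in time, by convexity
and Dini's theorem). As the flow is complete and continuous, the
initial conditions $z$ of all these minimizers lie in one compact set.

Now let $(c_k,x_k,y_k)\to(c,x,y)$, with minimizers $\gamma_{z_k}$. Each
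subsequence has a further subsequence along which $z_k$ tends to some
$z$, and then
$F^J_{c_k}(x_k,y_k)\to A_c(\gamma_z|_J)\geq F^J_c(x,y)$. So $F^J$ is
continuous, and the minimality of $\gamma_z|_J$ is a closed condition
on $z$.\fin
\vspace{.2cm}

For an integer $m\geq1$, we call $K_m(c)$ the compact set obtained with
$J=[-m,m]$. These sets decrease to the set $K(c)$ of initial conditions
of the curves which are $c$-minimal on $\Rm$. In particular $\Gamma(c)$
and $\tilde\mG(c)=\{X_z(t):z\in K(c),\,t\in[0,1]\}$ are compact.

\subsection{}\label{discrete}
Set $h_c=F_c^{[0,1]}$. This function depends continuously on $c$ for
the uniform norm, and it equals $F_c^{[n,n+1]}$ for each $n\in\Zm$. We
say that a sequence $x=(x_p,\ldots,x_q)$ of points of $M$
\emph{minimizes} a function if it does so among the sequences with the
same ends $x_p$ and $x_q$. Suppose that $x$ minimizes
$\sum h_c(x_n,x_{n+1})$, and join $x_n$ to $x_{n+1}$ by a $c$-minimal
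curve on each $[n,n+1]$. The resulting curve is $c$-minimal on $[p,q]$,
since each competitor $\xi$ satisfies
$A_c(\xi)\geq\sum h_c(\xi(n),\xi(n+1))$.

\subsection{}\label{local}
\textsc{Lemma :}
\begin{itshape}
For each open neighborhood $W$ of $\Gamma(c)$, there are $m\geq1$ and
$\delta>0$ such that the following holds. If a function $\Phi$ on
$M^{2m+1}$ is everywhere within $\delta$ of
$$
H(x)=\sum_{n=-m}^{m-1}h_c(x_n,x_{n+1}),
$$
then each sequence $x$ which minimizes $\Phi$ satisfies
$(x_0,x_1)\in W$.
\end{itshape}

\head{Proof}
Since the compact sets $K_m(c)$ decrease to $K(c)$, we can fix $m$ such
that $(\gamma_z(0),\gamma_z(1))\in W$ for all $z\in K_m(c)$. The excess
$E(x)=H(x)-F_c^{[-m,m]}(x_{-m},x_m)$ is continuous and non negative. It
vanishes exactly on the sequences $x_n=\gamma_z(n)$ with $z\in K_m(c)$.
Hence there is $\delta>0$ such that $E>2\delta$ on the compact set
$\{(x_0,x_1)\notin W\}$. If $x$ minimizes $\Phi$, we compare it with a
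sequence of zero excess having the same ends, and get
$E(x)\leq2\delta$.\fin

\subsection{}\label{visit}
\textsc{Lemma :}
\begin{itshape}
The set $\tilde\mM(c)$ lies in the closure of $\tilde\mL(c)$. For each
$\epsilon>0$ there is $\mT_\epsilon(c)>0$ such that a trajectory which
is $c$-minimal on an interval of length at least $\mT_\epsilon(c)$
comes within $\epsilon$ of $\tilde\mM(c)$ at an interior time of this
interval.
\end{itshape}

\head{Proof}
The recurrent points of $\tilde\mG(c)$ belong to $\tilde\mL(c)$. By
Poincar\'e's theorem they are dense in the support of each invariant
probability measure, which gives the first claim. Next, the sets
$$
\big\{z\in K_m(c):\ \dist(X_z(t),\tilde\mM(c))\geq\epsilon
\text{ for all }|t|\leq m\big\}
$$
are compact and decrease with $m$. The orbit closure of a point common
to all of them would be a compact invariant subset of $\tilde\mG(c)$
disjoint from $\tilde\mM(c)$. This is impossible, since such a set
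carries an invariant probability measure. So the set above is empty for
some $m$. We take $\mT_\epsilon(c)=2m+2$: an open interval of this
length contains an integer translate of $[-m,m]$.\fin

\section{Passages and connecting orbits}\label{connect}

\subsection{}\label{passage}
Let $p<q$ be integers. Consider classes $a_p,\ldots,a_q$ and smooth
functions $g_p,\ldots,g_{q-1}$ on $M\times M$. The \emph{action} of
these data is the continuous function
$$
\Phi(x_p,\ldots,x_q)=\sum_{n=p}^{q-1}(h_{a_n}-g_n)(x_n,x_{n+1}).
$$
We say that they form a \emph{passage} from $a_p$ to $a_q$, of length
$q-p$, if each sequence $x$ which minimizes $\Phi$ satisfies
\begin{equation}\label{star}
dg_n=\pr^*(a_{n+1}-a_n)\quad\text{at the point }(x_n,x_{n+1}),
\qquad p\leq n<q.
\end{equation}
The data $a_n=c$, $g_n=0$ form a passage, which we call constant.
Passages can be translated by integers. A passage from $c$ to $c'$
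followed by a passage from $c'$ to $c''$ is a passage, because a
sequence which minimizes the total action minimizes the action of each
part.

\subsection{}\label{corner}
\textsc{Lemma :}
\begin{itshape}
Let $x$ minimize the action of a passage. Let $\gamma:[p,q]\lto M$
satisfy $\gamma(n)=x_n$ and be $a_n$-minimal on each $[n,n+1]$. Then
$\gamma$ is an extremal of $L$.
\end{itshape}

\head{Proof}
Each piece is an extremal, so we have to exclude a corner at an integer
$n\in\,]p,q[$. Let $P^\pm=\partial_vL(\dot\gamma(n^\pm),n)$ be the two
momenta at time $n$. Given $v\in T_{x_n}M$, set
$\gamma^s(t)=\gamma(t)+s\theta(t)v$ in a chart around $x_n$, where
$\theta$ is smooth, supported near $n$, and $\theta(n)=1$. The function
$$
s\lmto A_{a_{n-1}}\big(\gamma^s|_{[n-1,n]}\big)
+A_{a_n}\big(\gamma^s|_{[n,n+1]}\big)
-g_{n-1}\big(x_{n-1},\gamma^s(n)\big)
-g_n\big(\gamma^s(n),x_{n+1}\big)
$$
is minimal at $s=0$. Indeed, $x$ minimizes $\Phi$, and the two actions
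are at least the corresponding values of $h_{a_{n-1}}$ and $h_{a_n}$,
with equality at $s=0$. By the first variation formula and
(\ref{star}), its derivative at $0$ is
$$
(P^--a_{n-1})(v)-(P^+-a_n)(v)-(a_n-a_{n-1})(v)-0=(P^--P^+)(v).
$$
Thus $P^-=P^+$, and $\dot\gamma(n^-)=\dot\gamma(n^+)$ by strict
convexity.\fin

\subsection{}\label{exist}
\textsc{Proposition :}
\begin{itshape}
If two classes are $Q$-equivalent, there is a passage from the first to
the second.
\end{itshape}

\head{Proof}
Fix a class $c$. Using a basis of $Q(c)$, we find an open neighborhood
$W$ of $\Gamma(c)$ and a linear map $e\lmto g^e$ from $Q(c)$ to
$C^\infty(M\times M)$ such that $dg^e=\pr^*e$ on $W$. Let $m$ be given
by Lemma \ref{local}. For $a$ and $a'$ in $c+Q(c)$, consider on
$[-m,m]$ the data
$$
a_n=a\ \ (n\leq0),\qquad a_n=a'\ \ (n\geq1),\qquad
g_0=g^{a'-a},\qquad g_n=0\ \ (n\neq0).
$$
Condition (\ref{star}) is automatic for $n\neq0$, and it holds for
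$n=0$ as soon as $(x_0,x_1)\in W$. When $a$ and $a'$ tend to $c$, the
action of these data tends uniformly to $H$. By Lemma \ref{local},
there is therefore a passage from $a$ to $a'$ whenever these two points
of $c+Q(c)$ are close enough to $c$.

Now let $\sigma$ be a path as in \ref{spaces}. We have shown that each
$s_0\in[0,1]$ has a neighborhood such that, for all $s$ and $s'$ in it,
there is a passage from $\sigma(s)$ to $\sigma(s')$. Since passages can
be concatenated, the set of $s$ for which there is a passage from
$\sigma(0)$ to $\sigma(s)$ is open and closed. It contains $0$, hence
also $1$.\fin
\vspace{.2cm}

We denote by $N(c,c')$ the least length of a passage from $c$ to $c'$.

\subsection{}\label{windows}
\textsc{Theorem :}
\begin{itshape}
Let $c_i$ be $Q$-equivalent classes, indexed by a non empty interval of
$\Zm$. Let $J_i$ be closed intervals of positive length, with integer
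or infinite ends, such that
$\inf J_{i+1}-\sup J_i\geq N(c_i,c_{i+1})$. Then there is an extremal
$\gamma:\Rm\lto M$ which is $c_i$-minimal on $J_i$ for every $i$.
\end{itshape}

\head{Proof}
At the beginning of the gap between $J_i$ and $J_{i+1}$, we place a
passage from $c_i$ to $c_{i+1}$ of length $N(c_i,c_{i+1})$. We tile the
rest of $\Rm$ with constant passages of length one, in such a way that
the classes match. Let $I_k$ be an increasing sequence of compact
intervals which exhaust $\Rm$, are unions of tiles, and contain a unit
subinterval of some $J_i$. By Lemma \ref{compact}, the sets
$$
Z_k=\{z\in TM:\ \gamma_z\text{ is $c_i$-minimal on }J_i\cap I_k
\text{ for every }i\}
$$
form a decreasing sequence of compact sets. The tiles of $I_k$ together
form a passage, whose action attains its minimum at some sequence $x$.
Lemma \ref{corner} provides an extremal through $x$. The part of $x$
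indexed by $J_i\cap I_k$ minimizes $\sum h_{c_i}(x_n,x_{n+1})$, so this
extremal is $c_i$-minimal there, by \ref{discrete}. Hence no $Z_k$ is
empty, and any $z\in\bigcap Z_k$ gives the desired curve.\fin

\subsection{}
\textsc{Proof of Theorem \ref{main} :}
By (\ref{incl}), the classes in $C$ are $Q$-equivalent. We take
$\mT_\epsilon(c)$ from Lemma \ref{visit}, and set
$$
T(c,c')=N(c,c')+2,\qquad
J_i=\big[\lfloor t'_i\rfloor,\lceil t''_i\rceil\big].
$$
If $c_i=c_\infty$ for all $i\geq j$, where $j>0$, we discard the
indices $i>j$ and extend $J_j$ to $+\infty$. We do the same on the
left, with a negative index, if the sequence is eventually constant
there. Theorem \ref{windows} gives a trajectory $X$ which is
$c_i$-minimal on $[t'_i,t''_i]$ for all $i\in\Zm$. Lemma \ref{visit}
then gives the times $t_i$ and both inequalities.

If $X$ is $c_\infty$-minimal on a positive half-line, its velocities at
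large integer times lie in the compact set $K_1(c_\infty)$. It is
therefore asymptotic to its $\omega$-limit set, which is part of
$\tilde\mL(c_\infty)$ by definition. The negative end is treated in the
same way.\fin

\subsection{}
\textsc{Proof of the corollary :}
The sets $\tilde\mG(c_0)$ and $\tilde\mG(c_1)$ are disjoint. Otherwise
their intersection would carry an invariant probability measure, and a
recurrent point of its support would lie in both sets $\tilde\mM$ and
in both sets $\tilde\mL$. So $K_m(c_0)$ and $K_m(c_1)$ are disjoint for
some $m$. Let $\phi$ be the time one map on $TM$, and let
$r=2m+\max_{j,k\in\{0,1\}}N(c_j,c_k)$. Consider the compact set of
points whose whole $\phi^r$-orbit stays in $K_m(c_0)\cup K_m(c_1)$. The
itinerary map from this set to $\{0,1\}^\Zm$ is continuous. It is onto,
by Theorem \ref{windows} applied with $J_i=[ir-m,ir+m]$. The entropy of
$\phi$ is thus at least $(\log2)/r$.\fin

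\section{Step forms}\label{steps}

It remains to prove the inclusions (\ref{incl}).

\subsection{}\label{RQ}
\textsc{Lemma :} $R(c)\subset Q(c)$.

\head{Proof}
Let $\mu$ be a $U$-step form of class $e$, with $U\supset\mG(c)$. Let
$\nu$ be its restriction to $M\times\{1\}$, seen as a closed form on
$M$. We call \emph{arc} a $c$-minimal curve $\xi:[0,1]\lto M$, and we
write $\int_\xi\mu$ for the integral of $\mu$ along
$t\lmto(\xi(t),t)$.

Let $w\in\Gamma(c)$, and let $\gamma$ be an arc with ends $w$ which
extends to a $c$-minimal curve on $\Rm$. Then $\gamma$ is the only arc
with ends $w$. Indeed, substituting another such arc for $\gamma$ in
the extension gives a curve which is still $c$-minimal on $[-1,1]$.
This curve is an extremal, so it is determined by its restriction to
$[-1,0]$.

The set of arcs is compact by Lemma \ref{compact}. Consequently, every
arc $\xi$ whose ends $(x,y)$ are close to $w$ is uniformly close to
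$\gamma$. The short geodesics from $\gamma(t)$ to $\xi(t)$ in
$M\times\{t\}$, for $t\in[0,1]$, then sweep out a strip contained in
the lift of $U$, where $\mu$ is closed. Since $\mu$ vanishes at $t=0$,
Stokes' formula gives
$$
\int_\xi\mu=\int_\gamma\mu+\int_{\gamma(1)}^{y}\nu ,
$$
where the last integral is taken along the short geodesic. Hence, for
$(x,y)$ near $w$, the number
$$
g(x,y)=\int_\xi\mu
$$
does not depend on the arc $\xi$ from $x$ to $y$, and it is a smooth
function with $dg=\pr^*\nu$. This definition does not involve $w$, so
it gives a primitive of $\pr^*\nu$ on a neighborhood of the whole
compact set $\Gamma(c)$. To conclude, we write $e=\nu+df$ and multiply
$g+f\circ\pr$ by a cut-off function equal to $1$ near $\Gamma(c)$.\fin

\subsection{}\label{RR}
\textsc{Lemma :} $R'(c)\subset R(c)$.

\head{Proof}
The sum of a $U$-step form and a $U'$-step form is a $(U\cap U')$-step
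form. So it suffices to treat a class $e\in V(\mG_t(c))^\bot$, with
$t\in[0,1[$. As $H_1(M,\Rm)$ has finite dimension, $V(\mG_t(c))$ is the
image of $H_1(\Omega,\Rm)$ for some open neighborhood $\Omega$ of
$\mG_t(c)$. The form $e$ has no periods in $\Omega$, so $e=df$ there.
Let $\chi$ be a smooth function with compact support in $\Omega$, equal
to $1$ on an open neighborhood $\Omega'$ of $\mG_t(c)$. The closed form
$\nu=e-d(\chi f)$ has class $e$ and vanishes on $\Omega'$.

Since $\mG(c)$ is compact, there is $t'\in\,]t,1[$ such that $\mG(c)$
does not meet the compact set $B=(M\setminus\Omega')\times[t,t']$. Let
$\theta$ be a smooth function of time, equal to $0$ before $t$ and to
$1$ after $t'$. The form $\theta\nu$ has differential
$d\theta\wedge\nu$, which vanishes outside $B$. It is thus a $U$-step
form of class $e$, where $U$ is the complement of $B$ in
$M\times S$.\fin

\end{document}
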